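\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Packing branchings in arbitrary digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Edmonds' theorem, a finite digraph has spanning branchings with prescribed root sets that respect given edge capacities if and only if every single vertex can be reached from the root sets by paths that respect them. Aharoni and Thomassen showed that this fails for infinite digraphs. We prove that it never fails by more than one. The theorem holds for every digraph and every family of root sets, of arbitrary cardinalities, once each capacity is raised by one. In particular, every rooted $k$-edge-connected digraph has $k$ edge-disjoint spanning arborescences after the edges of a single branching are doubled. We obtain the corresponding result for spanning trees and Steiner trees in arbitrary graphs. We also show that the additional unit is needed for fractional packings, and for $\aleph_1$ branchings even when no path has more than four edges.
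\end{abstract}
\maketitle

\section{Introduction}

Let $D=(V,E)$ be a (possibly infinite) digraph and let $R\subseteq V$. An \emph{$R$-branching} is a union of vertex-disjoint arborescences that cover $V$ and whose roots are the elements of $R$. A \emph{capacity} $c$ assigns a positive integer to each edge. A family of subgraphs \emph{respects} $c$ if every edge $e$ lies in at most $c(e)$ of its members, counted with multiplicity. Root sets $(R_i)_{i\in I}$ satisfy the \emph{path condition} if for every $v\in V$ there is a family $(P_{v,i})_{i\in I}$ respecting $c$ in which $P_{v,i}$ is a path from $R_i$ to $v$. This is clearly necessary for the existence of $R_i$-branchings that respect $c$. In the finite case it is also sufficient:

\begin{theorem}[{Edmonds \cite{edmonds}, see also \cite[Theorem 10.2.1]{frank}}]\label{thm: edmonds}
If $D$ and $I$ are finite, then the following are equivalent.
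\begin{enumerate}[label=(\roman*)]
\item There is a family $(B_i)_{i\in I}$ respecting $c$ in which $B_i$ is an $R_i$-branching.
\item The path condition holds.
\item For every nonempty $X\subseteq V$, the total capacity of the edges entering $X$ is at least the number of indices $i$ with $R_i\cap X=\emptyset$.
\end{enumerate}
\end{theorem}

\noindent Theorem~\ref{thm: edmonds} is closely related to \emph{flames}, the rooted digraphs in which the ingoing edges of each vertex can be covered by edge-disjoint paths from the root to that vertex \cite{lovasz}. Szeszl\'er \cite{szeszler} showed that a finite flame can be built up through subflames one branching at a time. When all non-root vertices have in-degree $k$, this is Edmonds' decomposition into $k$ spanning arborescences. Jank\'o and Jo\'o \cite{jankojoo} recently proved that an infinite flame can be built up one edge at a time.

The decomposition into arborescences, however, breaks down in infinite digraphs. Aharoni and Thomassen \cite{aharonithomassen} showed that no finite connectivity guarantees even two edge-disjoint spanning arborescences. Later work has followed two routes. The first restricts the digraph. For finite $I$, Theorem~\ref{thm: edmonds} remains true if $D$ has no backward-infinite paths (Thomassen, see \cite{jooforward}) or no forward-infinite paths (Jo\'o \cite{jooforward}). Jo\'o extended the former result to countable $I$ under the path condition \cite{joocountable}, and showed that the latter has no such extension \cite{joomatroid}. The second route weakens the conclusion. Gollin and Heuer \cite{gollinheuer} pack, in locally finite digraphs, subgraphs that cross the finite cuts in the required direction but need not contain finite paths from the root to all vertices.

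Here we keep both arbitrary digraphs and ordinary branchings, and allow any number of the latter. The price is one unit of capacity. Call an edge $e$ \emph{overloaded} by a family if it lies in more than $c(e)$ of its members.

\begin{theorem}\label{thm: main}
Let $D$ be any digraph with a capacity $c$, and let $(R_i)_{i\in I}$ be any family of root sets satisfying the path condition. Then there is a family $(B_i)_{i\in I}$ respecting $c+1$ in which $B_i$ is an $R_i$-branching. It can be chosen with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{item: finite} If $I$ is finite, then the overloaded edges form a branching.
\item\label{item: repeated} If every root set occurs infinitely often in $(R_i)_{i\in I}$, then no edge is overloaded.
\end{enumerate}
\end{theorem}

If the capacities are infinite cardinals, then nothing is lost and the path condition is necessary and sufficient. To see this, replace each edge $e$ by $c(e)$ parallel edges of capacity one. Taking $R_i=\{r\}$ and a constant capacity gives the following.

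\begin{corollary}\label{cor: arborescences}
Let $k$ be a positive integer, and suppose that $D$ has $k$ edge-disjoint paths from $r$ to every other vertex.
\begin{enumerate}[label=(\roman*)]
\item After doubling the edges of a suitable branching, $D$ contains $k$ edge-disjoint spanning arborescences rooted at $r$.
\item For every $m\ge1$, there are $km$ spanning arborescences of $D$ rooted at $r$ such that each edge lies in at most $m+1$ of them.
\end{enumerate}
\end{corollary}

Thus there are fractional packings of value arbitrarily close to $k$. The first part of the next theorem shows that $m+1$ cannot be replaced by $m$ for any $m$. The second shows that the theorem of \cite{joocountable} is false for uncountably many branchings.

\begin{theorem}\label{thm: sharp}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There is a locally finite flame with root $r$, in which all other vertices have in-degree two, such that for no $m\ge1$ are there $2m$ spanning arborescences rooted at $r$ with each edge in at most $m$ of them.
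\item There is a digraph with no path of more than four edges, and a family of $\aleph_1$ root sets $R_i$ satisfying the path condition for $c\equiv1$, that admits no edge-disjoint $R_i$-branchings.
\end{enumerate}
\end{theorem}

The undirected story is similar. Nash-Williams conjectured that the tree packing theorem due to him and Tutte \cite{nashwilliams,tutte} extends to countable graphs. This was refuted by Oxley \cite{oxley}, and by \cite{aharonithomassen} even for highly connected graphs. Tutte \cite{tutte} proved a version for locally finite graphs in which the subgraphs only have to meet the finite cuts. Aurichi, Magalh\~aes J\'unior and Monteiro \cite{aurichi} recently studied topological and rayless versions for Steiner trees. With one more unit of capacity, ordinary trees can be packed in every graph.

\begin{theorem}\label{thm: undirected}
Let $G=(V,E)$ be any graph with a capacity $c$, and let $T_1,\dots,T_k\subseteq V$ be nonempty. Suppose that for every partition of $V$ into finitely many classes, the graph obtained by contracting the classes has $k$ trees respecting $c$, the $i$th of which contains all classes that meet $T_i$. Then $G$ has $k$ trees respecting $c+1$, the $i$th of which contains $T_i$.
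\end{theorem}

\begin{corollary}\label{cor: trees}
Let $G$ be any graph and let $k,n$ be positive integers.
\begin{enumerate}[label=(\roman*)]
\item Suppose that every partition of $V(G)$ into a finite number $\ell$ of classes has at least $k(\ell-1)$ cross-edges, as is the case if $G$ is $2k$-edge-connected. Then $G$ has $k$ spanning trees with each edge in at most two of them.
\item Suppose that in finite graphs every $n$-edge-connected vertex set is contained in $k$ edge-disjoint trees. Then every $n$-edge-connected vertex set of $G$ is contained in $k$ trees with each edge in at most two of them.
\end{enumerate}
\end{corollary}

\noindent The assumption in (ii) holds for $n=5k+4$ by \cite{devos}, and Kriesell \cite{kriesell} conjectured it for $n=2k$.

The countable case of Theorem~\ref{thm: main} is short. Compactness takes care of the finite cuts, as in \cite{tutte,gollinheuer}, and the additional unit takes care of the infinite ones. The main difficulty arises with uncountably many branchings. We cut $D$ into smaller pieces along a chain of closed sets, a standard method (see \cite{laviolette,soukup}), but the pieces need not satisfy the path condition. If they did, then \cite{joocountable} would contradict Theorem~\ref{thm: sharp}(ii). We introduce a weaker condition, the existence of a \emph{layering}, that does pass to the pieces and still controls the finite cuts. A layering remembers finitely many earlier closed sets, an idea familiar from Davies trees \cite{soukups}.

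Section~\ref{sec: notation} fixes the notation, and Section~\ref{sec: prep} contains the lemmas on finite cuts, layerings and chains. Theorems~\ref{thm: main}, \ref{thm: sharp} and~\ref{thm: undirected} are proved in Sections~\ref{sec: main}, \ref{sec: sharp} and~\ref{sec: undirected}, respectively.

\section{Notation and terminology}\label{sec: notation}

We work in ZFC. Parallel edges are allowed, loops are not. We write $\delta_D(X)$ for the set of edges of a digraph $D$ that enter $X\subseteq V$, and $D[X]$ for the subdigraph induced by $X$. Sets of edges are regarded as spanning subgraphs, and $c(F)$ is the total capacity of a finite edge set $F$.

Paths are finite unless stated otherwise, are directed in digraphs, and may consist of a single vertex. A \emph{$uv$-path} starts at $u$ and ends at $v$. If there is one, then $u$ \emph{reaches} $v$. A vertex set of a graph is \emph{$n$-edge-connected} if any two of its vertices are joined by $n$ edge-disjoint paths.

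An edge set is a \emph{branching} if it contains at most one ingoing edge of each vertex, no directed cycle and no backward-infinite path. It is an $R$-branching if $R$ is the set of vertices that it does not enter. If every vertex is reachable from $R$ in $F\subseteq E$, then $F$ includes an $R$-branching: for each $v\notin R$ take the last edge of a shortest path from $R$ to $v$ in $F$.

A \emph{system} is a triple $(D,c,(R_i)_{i\in I})$ consisting of a digraph $D=(V,E)$, a capacity and a family of subsets of $V$. We assume that $V$, $E$ and $I$ are disjoint and call $|V\cup E\cup I|$ the \emph{size} of the system. A \emph{good packing} is a family $(B_i)_{i\in I}$ as in the conclusion of Theorem~\ref{thm: main}, including \ref{item: finite} and~\ref{item: repeated}. For $X\subseteq V$ let
\[
I(X):=\{i\in I: R_i\cap X=\emptyset\}.
\]
The system satisfies the \emph{finite cut condition} if $|I(X)|\le c(\delta_D(X))$ for every nonempty $X\subseteq V$ for which $\delta_D(X)$ is finite.

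Given a partition of the vertex set of a graph or digraph into finitely many classes, an \emph{$n$-quotient} is obtained as follows. Contract each class to a vertex, delete the loops, and keep only $n$ edges from each infinite class of parallel edges. Here two directed edges are parallel if they have the same tail and the same head. An $n$-quotient is finite. Each of its cuts equals the corresponding original cut if that cut is finite, and has at least $n$ edges otherwise.

We write $[m]:=\{1,\dots,m\}$, and $\mu_\alpha:=|\alpha|+\aleph_0$ for an ordinal $\alpha$. An increasing sequence of sets indexed by ordinals is \emph{continuous} if at every limit ordinal it is the union of the earlier terms.

\section{Preparations}\label{sec: prep}

We begin with the finite cuts. The first lemma is a variant of \cite[Lemma 4.1]{gollinheuer}.

\begin{lemma}\label{lem: compact}
If a system satisfies the finite cut condition, then there is a family $(H_i)_{i\in I}$ of edge sets such that
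\begin{enumerate}[label=(\roman*)]
\item it respects $c$;
\item each $H_i$ contains at most one ingoing edge of each vertex;
\item $H_i\cap\delta_D(X)\neq\emptyset$ whenever $X\ne\emptyset$, $\delta_D(X)$ is finite and $i\in I(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the families of edge sets with the points of the compact space $\{0,1\}^{E\times I}$. Conditions (i) and (ii) define a closed subset, and so does each instance of (iii). Hence it is enough to satisfy (i), (ii) and finitely many instances $(X_1,i_1),\dots,(X_t,i_t)$ of (iii).

Let $J:=\{i_1,\dots,i_t\}$. Take a finite partition of $V$ such that every $X_s$ is a union of classes, and form a $|J|$-quotient. For $i\in J$, let the $i$th root set in the quotient consist of the classes that meet $R_i$. Consider a nonempty set of classes with union $X$. If $\delta_D(X)$ is finite, then the edges of the quotient entering this set have total capacity at least $|I(X)|$. Otherwise there are at least $|J|$ such edges. So Theorem~\ref{thm: edmonds} provides branchings $H_i$ $(i\in J)$ of the quotient that have these root sets and respect $c$. Each of them enters every class at most once, and $H_{i_s}$ enters $X_s$. We finish by putting $H_i:=\emptyset$ for $i\notin J$.
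\end{proof}

\begin{lemma}\label{lem: countable}
Every countable system that satisfies the finite cut condition has a good packing.
\end{lemma}

\begin{proof}
Let $(H_i)_{i\in I}$ be as in Lemma~\ref{lem: compact}. If every root set occurs infinitely often, then each $I(X)$ is empty or infinite. By the finite cut condition, (iii) is then vacuous, and in this case we choose all $H_i$ to be empty. Put $H:=\bigcup_{i\in I}H_i$.

Enumerate $V\times I$ as $(v_0,i_0),(v_1,i_1),\dots$. We define recursively a path $P_n$ from $R_{i_n}$ to $v_n$. Let $W_n$ be the set of vertices of $P_0,\dots,P_{n-1}$. Let $Z_n$ consist of the edges of these paths and, if $I$ is finite, also of the edges of $H$ with head in $W_n$. By (ii), the set $Z_n$ is finite. Let $X$ be the set of vertices that reach $v_n$ in
\[
H_{i_n}\cup(E\setminus Z_n).
\]
Then $\delta_D(X)\subseteq Z_n\setminus H_{i_n}$, so (iii) shows that $X$ meets $R_{i_n}$. We can therefore choose $P_n$ within $H_{i_n}\cup(E\setminus Z_n)$. We say that the edges of $P_n$ outside $H_{i_n}$ are \emph{borrowed} at step~$n$. They do not belong to $Z_n$, and hence no edge is borrowed twice.

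Let $B_i$ be an $R_i$-branching included in the union of the paths $P_n$ with $i_n=i$. An edge of $B_i$ lies in $H_i$ or is borrowed at a step $n$ with $i_n=i$. Thus $(B_i)_{i\in I}$ respects $c+1$. Every overloaded edge is borrowed and, since capacities are positive, it also lies in $H$. This proves \ref{item: repeated}.

Suppose that $I$ is finite, and let $e$ be an overloaded edge that is borrowed at step~$n$. Since $e\in H\setminus Z_n$, its head is not in $W_n$. So if we traverse $P_0,P_1,\dots$ in turn, then the head of $e$ is visited for the first time through $e$. It follows that each vertex has at most one overloaded ingoing edge, and that the tail of this edge is first visited before its head. This proves \ref{item: finite}.
\end{proof}

We turn to the condition that replaces the path condition in the induction. For sets $A_1,\dots,A_m\subseteq V$ and a nonempty $J\subseteq[m]$, write $A_J:=\bigcap_{j\in J}A_j$. Let $\kappa$ be an infinite cardinal. The finite sequence $(A_1,\dots,A_m)$ is a \emph{$\kappa$-layering} of a system if the following hold.
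\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} For every $v\in V$ there is a family $(P_{v,i})_{i\in I}$ of paths ending at $v$ that respects $c$, such that each $P_{v,i}$ starts in $R_i$ or in some $A_j$ with $v\notin A_j$.
\item\label{L2} If $u,v\in A_j$ are distinct and $u$ reaches $v$, then there are $\kappa$ edge-disjoint $uv$-paths.
\item\label{L3} Let $k\in[m]$, $\emptyset\ne J\subseteq[k-1]$, $u,v\in A_J$ and $w\in A_k$. If $u$ reaches $w$ and $w$ reaches $v$, then some vertex of $A_J\cap A_k$ reaches $v$.
\end{enumerate}
The path condition says precisely that the empty sequence is a $\kappa$-layering.

\begin{lemma}\label{lem: layering}
A system with a $\kappa$-layering satisfies the finite cut condition.
\end{lemma}

\begin{proof}
Let $X\subseteq V$ be nonempty with $\delta_D(X)$ finite. For $v\in X$, let $X_v$ be the set of vertices that reach $v$ in $D[X]$, and call
\[
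\tau(v):=\{j\in[m]: v\in A_j\}
\]
the \emph{type} of $v$. Among the sets $X_v$, let $Y$ be one in which the fewest types occur, and let $\mathcal T$ be the set of these types. For $v\in Y$ we have $X_v\subseteq Y$. By the choice of $Y$,
\begin{equation}\label{eq: types}
\text{every type in $\mathcal T$ occurs in $X_v$, for every $v\in Y$.}
\end{equation}

Let $K:=\bigcup\mathcal T$. We show by induction on $k=0,\dots,m$ that some type in $\mathcal T$ includes $K\cap[k]$. This is trivial for $k=0$. Let $k\ge 1$ and $J:=K\cap[k-1]$. If $k\notin K$, then the induction hypothesis suffices. If $k\in K$ and $J=\emptyset$, then the definition of $K$ suffices. So assume that $k\in K$ and $J\neq\emptyset$. By the induction hypothesis there is a vertex $v\in Y\cap A_J$. Applying \eqref{eq: types} twice, we find $w\in X_v\cap A_k$ and $u\in X_w\cap A_J$. By \ref{L3}, some $x\in A_J\cap A_k$ reaches $v$ in $D$. If $x\ne v$, then by \ref{L2} there are infinitely many edge-disjoint $xv$-paths. One of them avoids the finite set $\delta_D(X)$ and therefore lies in $D[X]$. Thus $x\in X_v\subseteq Y$ in either case, and $\tau(x)\supseteq K\cap[k]$, as required.

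Consequently, there is a vertex $v\in Y$ with $\tau(v)=K$. Every $A_j$ with $v\notin A_j$ is then disjoint from $Y$. Take the paths $P_{v,i}$ given by \ref{L1}. For $i\in I(X)$, the set $R_i$ is also disjoint from $Y$, so $P_{v,i}$ starts outside $Y$. As $X_v\subseteq Y$, this path does not lie in $D[X]$, and hence it uses an edge of $\delta_D(X)$. Since the paths respect $c$, we obtain $|I(X)|\le c(\delta_D(X))$.
\end{proof}

The last lemma of this section provides the decomposition into smaller pieces. Its part (ii) rests on a well-known property of elementary submodels (see \cite{soukup}). We give a direct proof of the form that we need.

\begin{lemma}\label{lem: chain}
Let $D=(V,E)$ be a graph or a digraph, let $\kappa$ be an uncountable cardinal, and let $\Omega\supseteq V\cup E$ with $|\Omega|\le\kappa$. Let $g$ assign a countable subset of $\Omega$ to each nonempty finite subset of $\Omega$. Then there is a continuous increasing sequence $(M_\alpha)_{\alpha\le\kappa}$ with $M_0=\emptyset$ and $M_\kappa=\Omega$ such that the following hold for every $\alpha<\kappa$.
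\begin{enumerate}[label=(\roman*)]
\item We have $|M_\alpha|\le\mu_\alpha$, the set $M_\alpha$ contains the ends of its edges, and $g(F)\subseteq M_\alpha$ for every nonempty finite $F\subseteq M_\alpha$.
\item Let $u,v$ be distinct vertices of
\[
D_\alpha:=\bigl(V\cap M_{\alpha+1},\ E\cap(M_{\alpha+1}\setminus M_\alpha)\bigr).
\]
Then $D_\alpha$ has $\mu_\alpha$ edge-disjoint $uv$-paths, provided that
\begin{enumerate}[label=(\alph*)]
\item $D$ has $\kappa$ edge-disjoint $uv$-paths, or
\item $u,v\in M_\alpha$ and $D_\alpha$ has a $uv$-path.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Omega\neq\emptyset$ and write $\Omega=\{x_\alpha:\alpha<\kappa\}$, with repetitions allowed. For each ordered pair of distinct vertices $u,v$, fix a $\subseteq$-maximal set $\mathcal Q_{uv}$ of edge-disjoint $uv$-paths, of size $\kappa$ if possible. Enumerate it as $\{Q^{uv}_\xi:\xi<\lambda_{uv}\}$, where $\lambda_{uv}:=|\mathcal Q_{uv}|$. We construct the sets $M_\alpha$ recursively, maintaining (i) and the following property:
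\begin{equation}\label{eq: closure}
\text{if $u,v\in M_\alpha$ and $\xi<\min\{\lambda_{uv},\omega+\alpha\}$, then the edges of $Q^{uv}_\xi$ lie in $M_\alpha$.}
\end{equation}
Both hold for $M_0=\emptyset$ and are preserved by taking unions at limit ordinals.

Suppose that $M_\alpha$ is given. At most $\mu_\alpha$ paths of $\mathcal Q_{uv}$ have an edge in $M_\alpha$. So whenever $\lambda_{uv}>\mu_\alpha$, we can choose a set $\mathcal Q'_{uv}\subseteq\mathcal Q_{uv}$ of $\mu_\alpha$ paths with no edge in $M_\alpha$. For the other pairs put $\mathcal Q'_{uv}:=\emptyset$. Let $M_{\alpha+1}$ be the smallest superset of $M_\alpha\cup\{x_\alpha\}$ that is closed under $g$, contains the ends of its edges, satisfies \eqref{eq: closure} for $\alpha+1$, and contains the edges of the paths in $\mathcal Q'_{uv}$ whenever it contains $u$ and $v$. These rules add at most $\mu_\alpha$ elements for each finite subset, so $|M_{\alpha+1}|\le\mu_\alpha$.

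For (ii) it now suffices to show that $\lambda_{uv}>\mu_\alpha$. In case (a) we have $\lambda_{uv}=\kappa>\mu_\alpha$. In case (b), suppose that $\lambda_{uv}\le\mu_\alpha$. Since $\mu_\alpha\le\omega+\alpha$, property \eqref{eq: closure} puts all edges of all paths of $\mathcal Q_{uv}$ into $M_\alpha$. A $uv$-path of $D_\alpha$ then contradicts the maximality of $\mathcal Q_{uv}$.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: main}

Theorem~\ref{thm: main} is the special case of the following lemma in which the layering is the empty sequence.

\begin{lemma}\label{lem: induction}
For every infinite cardinal $\kappa$, every system of size at most $\kappa$ with a $\kappa$-layering has a good packing.
\end{lemma}

\begin{proof}
We use induction on $\kappa$, for layerings of all lengths simultaneously. For $\kappa=\aleph_0$, apply Lemmas~\ref{lem: layering} and~\ref{lem: countable}. Let $\kappa$ be uncountable, let $(A_1,\dots,A_m)$ be a $\kappa$-layering of $(D,c,(R_i)_{i\in I})$, and fix paths $P_{v,i}$ as in \ref{L1}. If every root set occurs infinitely often, fix also a partition of $I$ into countably infinite \emph{blocks} on each of which $R_i$ is constant.

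Apply Lemma~\ref{lem: chain} with $\Omega:=V\cup E\cup I$, choosing $g$ so that every $M=M_\alpha$ has the following properties, where $v\in V$, $e\in E$ and $i\in I$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $v,i\in M$, then $M$ contains the vertices and edges of $P_{v,i}$.
\item\label{C2} If $v,e\in M$ and $e$ lies on $P_{v,i}$, then $i\in M$.
\item\label{C3} If $v\in M$, $\emptyset\ne J\subseteq[m]$ and some vertex of $A_J$ reaches $v$ in $D$, then so does some vertex of $A_J\cap M$.
\item\label{C4} If $I$ is finite and $M\neq\emptyset$, then $I\subseteq M$. If blocks have been fixed, then $I\cap M$ is a union of blocks.
\end{enumerate}
This is possible because each rule asks for only countably many elements for a given finite subset of $M$. In \ref{C2} there are at most $c(e)$ of them.

For $\alpha<\kappa$, let $V_\alpha:=V\cap M_{\alpha+1}$ and $I_\alpha:=I\cap M_{\alpha+1}$. For $i\in I_\alpha$ put
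\[
R_i^\alpha:=
\begin{cases}
(R_i\cap V_\alpha)\cup(V\cap M_\alpha)&\text{if }i\in M_\alpha,\\
R_i\cap V_\alpha&\text{otherwise.}
\end{cases}
\]
Together with $D_\alpha$ and the restriction of $c$, these root sets form a system $\mathcal S_\alpha$ of size at most $\mu_\alpha<\kappa$. We claim that the sets
\[
A_j^\alpha:=A_j\cap V_\alpha\quad(j\in[m]),\qquad A^\alpha_{m+1}:=V\cap M_\alpha
\]
form a $\mu_\alpha$-layering of $\mathcal S_\alpha$.

To check \ref{L1}, let $v\in V_\alpha$ and $i\in I_\alpha$. By \ref{C1}, the path $P_{v,i}$ lies in $M_{\alpha+1}$. If both $v$ and $i$ are in $M_\alpha$, then $v\in R_i^\alpha$ and we take the path consisting of $v$ alone. Suppose that they are not both in $M_\alpha$. If $P_{v,i}$ has no edge in $M_\alpha$, then it is a suitable path of $D_\alpha$ and we keep it. Otherwise \ref{C2} implies that $v\notin M_\alpha$, and we take the part of $P_{v,i}$ after its last edge in $M_\alpha$. This is a path of $D_\alpha$ starting in $A^\alpha_{m+1}$, a set that does not contain $v$. In all cases we have chosen a subpath of $P_{v,i}$, so for each $v$ the new paths respect $c$.

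To check \ref{L2}, let $u,v\in A_j^\alpha$ be distinct, and suppose that $u$ reaches $v$ in $D_\alpha$. If $j\le m$, then \ref{L2} for the original layering allows us to apply Lemma~\ref{lem: chain}(ii)(a). If $j=m+1$, then we apply Lemma~\ref{lem: chain}(ii)(b).

To check \ref{L3}, let $k\in[m+1]$, $\emptyset\ne J\subseteq[k-1]$, $u,v\in A^\alpha_J$ and $w\in A^\alpha_k$, where $u$ reaches $w$ and $w$ reaches $v$ in $D_\alpha$. Note that $J\subseteq[m]$. We first find a vertex $x\in A_J^\alpha\cap A_k^\alpha$ that reaches $v$ in $D$. If $k\le m$, then some vertex of $A_{J\cup\{k\}}$ reaches $v$ by \ref{L3} for the original layering, and \ref{C3} for $M_{\alpha+1}$ provides $x$. If $k=m+1$, then $w\in M_\alpha$, and \ref{C3} for $M_\alpha$ provides a vertex $x\in A_J\cap M_\alpha$ that reaches $w$, and hence $v$, in $D$. Now $x$ and $v$ both lie in $A_j$ for $j\in J$. So either $x=v$, or $D$ has $\kappa$ edge-disjoint $xv$-paths by \ref{L2}. By Lemma~\ref{lem: chain}(ii)(a), the vertex $x$ reaches $v$ in $D_\alpha$ as well. This proves the claim.

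By the induction hypothesis, each $\mathcal S_\alpha$ has a good packing $(B_i^\alpha)_{i\in I_\alpha}$. Define
\[
F_i:=\bigcup\{B_i^\alpha:\alpha<\kappa,\ i\in I_\alpha\}.
\]
The digraphs $D_\alpha$ are edge-disjoint, so $(F_i)_{i\in I}$ respects $c+1$. Moreover, an edge of $D_\alpha$ is overloaded by this family only if it is overloaded by $(B_i^\alpha)_{i\in I_\alpha}$.

We show by induction on $\alpha\le\kappa$ that $v$ is reachable from $R_i$ in $F_i$ whenever $v,i\in M_\alpha$. Only the successor step needs an argument. If $v,i\in M_{\alpha+1}$, then $v$ is reachable in $B_i^\alpha$ from some $u\in R_i^\alpha$. Either $u\in R_i$, or $u,i\in M_\alpha$ and the induction hypothesis applies to $u$ and $i$. Since $M_\kappa=\Omega$, it follows that each $F_i$ includes an $R_i$-branching $B_i$.

It remains to verify \ref{item: finite} and \ref{item: repeated}. Suppose that $I$ is finite. By \ref{C4} we have $V\cap M_\alpha\subseteq R_i^\alpha$ for all $\alpha$ and $i$. Hence every edge of $B_i^\alpha$ has its head in $M_{\alpha+1}\setminus M_\alpha$ and its tail in $M_{\alpha+1}$. All overloaded edges with a given head thus belong to the same $D_\alpha$, so there is at most one of them. If we walk backwards along overloaded edges, then the index $\alpha$ of the current edge never increases. An infinite walk of this kind would eventually stay in one $D_\alpha$, whose overloaded edges form a branching. This is impossible, and \ref{item: finite} follows.

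Finally, suppose that every root set occurs infinitely often. By \ref{C4}, the set $I_\alpha$ is a union of blocks and $R_i^\alpha$ is constant on each of them. So no edge is overloaded in any $\mathcal S_\alpha$, and \ref{item: repeated} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm: sharp}}\label{sec: sharp}

\begin{proof}[Proof of (i)]
Take two forward-infinite paths
\[
A=r\,a_0\,a_1\,a_2\dots\qquad\text{and}\qquad T=r\,t_0\,q_1\,t_1\,q_2\,t_2\dots
\]
that meet only in $r$. For every $n\ge0$ add the edges $t_na_n$, $t_{n+1}t_n$ and $a_{n+1}q_{n+1}$. The resulting digraph $D$ is locally finite, and every vertex $v\neq r$ has in-degree two. One $rv$-path is an initial segment of $A$ or $T$. A second one, edge-disjoint from the first, is obtained as follows:
\begin{itemize}
\item for $v=a_n$, follow $T$ to $t_n$ and continue to $a_n$;
\item for $v=q_n$, follow $A$ to $a_n$ and continue to $q_n$;
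\item for $v=t_n$, follow $A$ to $a_{n+1}$ and continue to $q_{n+1},t_{n+1},t_n$.
\end{itemize}
Thus $D$ is a flame.

For $n\ge0$, let $Y_n$ consist of the vertices of $A$ from $a_n$ onwards and those of $T$ from $t_n$ onwards. Exactly two edges enter $Y_n$, namely the edge of $A$ with head $a_n$ and the edge of $T$ with head $t_n$. Suppose that there are $2m$ spanning arborescences rooted at $r$ with each edge in at most $m$ of them. Each of them enters every $Y_n$. By counting, each enters every $Y_n$ exactly once, and one of them, say $B$, contains $ra_0$. Then $rt_0\notin B$, so the $rt_0$-path of $B$ starts along $A$. It can leave $A$ only through an edge $a_nq_n$ with $n\ge1$, and the only outgoing edge of $q_n$ is $q_nt_n$. Hence this path contains both edges of $\delta_D(Y_n)$, a contradiction.
\end{proof}

The second construction is assembled from $\aleph_1$ copies of a countable digraph that appears in \cite[Section 4]{jooforward}.

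\begin{proof}[Proof of (ii)]
Let $I:=\{(\alpha,n):0<\alpha<\omega_1,\ n<\omega\}$. The vertices are $u$, the vertices $x_\alpha$ for $\alpha<\omega_1$, and the vertices $y_{\alpha,n}$ for $(\alpha,n)\in I$. There are $\aleph_0$ parallel edges from each $x_\alpha$ to $u$, there are $\aleph_1$ parallel edges from $u$ to each $y_{\alpha,n}$, and there is a single edge from $y_{\alpha,n}$ to $x_\alpha$. A path avoiding $u$ has at most one edge, so every path has at most four. Put
\[
R_{\alpha,n}:=\{y_{\alpha,n}\}\cup\{x_\beta:\beta<\alpha\}.
\]

We check the path condition. For $u$, take the paths $y_{\alpha,n}\,x_\alpha\,u$, using distinct parallel edges. For $y_{\gamma,k}$, extend those with $(\alpha,n)\ne(\gamma,k)$ by distinct edges from $u$ to $y_{\gamma,k}$. The vertex $x_0$ lies in all root sets. For $\gamma>0$, the vertex $x_\gamma$ lies in all but countably many root sets. The remaining ones contain $x_0$, and they are served by edge-disjoint paths $x_0\,u\,y_{\gamma,k}\,x_\gamma$ $(k<\omega)$.

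Suppose that there are edge-disjoint $R_{\alpha,n}$-branchings $B_{\alpha,n}$. For each $\beta$, only countably many of them use an edge from $x_\beta$ to $u$. Hence there is a limit ordinal $\gamma<\omega_1$ such that $\alpha<\gamma$ whenever $B_{\alpha,n}$ uses an edge from some $x_\beta$ with $\beta<\gamma$ to $u$.

Fix $n$ and consider the path of $B_{\gamma,n}$ from $R_{\gamma,n}$ to $u$. Its last edge has a tail $x_\beta$ with $\beta\ge\gamma$. As $x_\beta\notin R_{\gamma,n}$, this vertex is preceded by some $y_{\beta,k}$. The only in-neighbour of $y_{\beta,k}$ is $u$, so the path starts at $y_{\beta,k}$, which forces $(\beta,k)=(\gamma,n)$. Thus $B_{\gamma,n}$ contains the edge $y_{\gamma,n}x_\gamma$ for every $n$. No ingoing edge of $x_\gamma$ is left for $B_{1,0}$, although $x_\gamma\notin R_{1,0}$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm: undirected}}\label{sec: undirected}

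Let $G=(V,E)$ be a graph and let $H_1,\dots,H_k\subseteq E$. For a subgraph $K$ of $G$ and vertices $u,v$ of $K$, write $u\sim^i_K v$ if $K-F$ has a $uv$-path for every finite $F\subseteq E(K)\setminus H_i$. This is an equivalence relation, and $u\sim_K^i v$ implies $u\sim_G^i v$.

\begin{lemma}\label{lem: undirected}
There are pairwise disjoint sets $S_1,\dots,S_k\subseteq E$ such that $H_i\cup S_i$ has a $uv$-path whenever $u\sim_G^i v$.
\end{lemma}

\begin{proof}
We use induction on $\kappa:=|V\cup E|+\aleph_0$. If $\kappa=\aleph_0$, we treat the triples $(u,v,i)$ with $u\sim^i_G v$ one after another in a sequence of length at most $\omega$. Let $Z$ be the finite set of edges on the paths chosen so far. Choose a $uv$-path in $G-(Z\setminus H_i)$ and put its edges outside $H_i$ into $S_i$. These edges are not in $Z$, so the sets $S_i$ remain disjoint.

Let $\kappa$ be uncountable. Apply Lemma~\ref{lem: chain} to $G$ and $\Omega:=V\cup E$, choosing $g$ so that the following holds: if $u,v\in V\cap M_\alpha$, the set $F\subseteq E\cap M_\alpha$ is finite and $G-F$ has a $uv$-path, then one such path lies in $M_\alpha$. Apply the induction hypothesis to each piece $G_\alpha$ with the sets $H_i\cap E(G_\alpha)$. Let $S_i$ be the union over all $\alpha$ of the resulting sets with index $i$. As the pieces are edge-disjoint, the sets $S_i$ are pairwise disjoint.

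Fix $i$ and drop the superscript. Call two vertices \emph{joined} if $H_i\cup S_i$ has a path between them. We prove by induction on $\alpha\le\kappa$ that any $u,v\in V\cap M_\alpha$ with $u\sim_G v$ are joined. Again only the successor step needs an argument. So let $u,v\in V\cap M_{\alpha+1}$ with $u\sim_G v$, and put $K:=G_\alpha$. Vertices related by $\sim_K$ are joined by the choice of $S_i$. We may therefore assume that some finite $F_0\subseteq E(K)\setminus H_i$ separates $u$ from $v$ in $K$.

Let $F$ be finite with $F_0\subseteq F\subseteq E(K)\setminus H_i$. Some $uv$-path of $G-F$ lies in $M_{\alpha+1}$. It is not a path of $K$, so it has an edge in $M_\alpha$. Its part before the first such edge is a path of $K-F$ from $u$ to a vertex $x_F\in M_\alpha$. Put $x:=x_{F_0}$. Both $x$ and $x_F$ lie in the component of $u$ in $K$. By Lemma~\ref{lem: chain}(ii)(b), they are equal or connected by infinitely many edge-disjoint paths of $K$. Hence $K-F$ has a $ux$-path. Since $F$ was arbitrary, $u\sim_K x$.

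By symmetry, $v\sim_K y$ for some $y\in V\cap M_\alpha$. Then $x\sim_G u\sim_G v\sim_G y$, so $x$ and $y$ are joined by the induction hypothesis. As $u$ is joined to $x$ and $v$ is joined to $y$, the vertices $u$ and $v$ are joined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: undirected}]
We first find $H_1,\dots,H_k\subseteq E$ respecting $c$ such that $H_i$ meets every finite cut that separates two vertices of $T_i$. These requirements define closed subsets of $\{0,1\}^{E\times[k]}$, so it suffices to consider finitely many cuts. Take a finite partition of $V$ in which the sides of these cuts are unions of classes. The edge sets of the trees provided by the hypothesis are then suitable.

Any $u,v\in T_i$ satisfy $u\sim_G^i v$. Otherwise, for some finite $F\subseteq E\setminus H_i$, the component of $u$ in $G-F$ would define a finite cut that separates $u$ from $v$ and misses $H_i$. So with $S_1,\dots,S_k$ from Lemma~\ref{lem: undirected}, the set $T_i$ lies in one component of $H_i\cup S_i$. Spanning trees of these components respect $c+1$, because the sets $S_i$ are disjoint.
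\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: trees}]
We verify the hypothesis of Theorem~\ref{thm: undirected} for $c\equiv1$. Fix a partition of $V(G)$ into $t$ classes, where $t$ is finite.

For (i), consider a $kt$-quotient. Every partition of its vertex set into $\ell$ classes has at least $k(\ell-1)$ cross-edges. Indeed, it retains either all the corresponding cross-edges of $G$ or at least $kt$ of them. By the theorem of Nash-Williams and Tutte \cite{nashwilliams,tutte}, a finite graph with this property has $k$ edge-disjoint spanning trees.

For (ii), consider an $n$-quotient. Every cut separating two classes that meet the given vertex set has at least $n$ edges. By Menger's theorem these classes form an $n$-edge-connected set, so they are contained in $k$ edge-disjoint trees.
\end{proof}

\end{document}
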